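# Coagulation with product kernel from any initial state: Exact kinetics and the critical mass spectrum beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Marcus-Lushnikov master equation with the product kernel is solved with no restriction on the initial distribution. The average mass spectrum $\langle n_g(t)\rangle$, its correlation functions and the state probabilities $W(Q,t)$ are expressed as positive averages over independent exponential clocks. We show that the known polynomial-time formula for product-form initial conditions has no counterpart for general initial states unless P = NP. The solution gives an error bound for mean-field theory that holds for every initial state. It also gives the pointwise scaling limit of all correlation functions in the critical window, including initial spectra with divergent third or second moment. When the second moment is finite, the mean-field critical power law is confirmed below an explicit mass scale and fails at that scale.

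## I. INTRODUCTION

Irreversible merging underlies polymerization, the growth of aerosol droplets and percolation in networks [1]. In the standard model, clusters of integer masses combine according to

$$(g)+(l)\xrightarrow{K(g,l)}(g+l).\tag{1}$$

For the product kernel, $K(g,l)=2gl$, a macroscopic cluster (the gel) forms in finite time. The Smoluchowski equation describes this transition in the mean-field approximation. A finite system obeys instead the master equation of Marcus and Lushnikov [2] for the probability $W(Q,t)$ of the state $Q=\{n_1,n_2,\dots\}$, where $n_g$ counts clusters of mass $g$.

Lushnikov solved the master equation for a system starting from monomers [3]. Fronczak, Łepek, Kukliński and Fronczak [4] extended his formula for $\langle n_g(t)\rangle$ to initial distributions of the product form

$$W(Q,0)\propto\prod_g\frac{a_g^{n_g}}{n_g!},\qquad\sum_g gn_g=M.\tag{2}$$

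As they point out, this is a restricted class. It excludes even a mixture with prescribed numbers of monomers and dimers. They also ask whether the mean-field predictions for exponentially and algebraically decaying spectra survive near the critical point. Those predictions distinguish three classes, according to the finiteness of the second and third moments [5, 6].

Part of the answer is known from random graph theory. The rescaled masses of the largest critical clusters converge in distribution [7–9], and there are estimates for the tails of cluster sizes [10]. Such results do not give $\langle n_g\rangle$ at an individual mass $g$. Pointwise asymptotics and explicit correlation functions are known in the monodisperse case [11–13]. Hu and Sun [14] recently obtained them for inhomogeneous graphs with bounded kernels, not necessarily of product type. All these pointwise results lie in the Brownian universality class. We know of none for the other two.

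This paper gives four results.

1. The exact solution for every initial distribution, Eqs. (13)–(15).
2. A proof that evaluating $\langle n_g(t)\rangle$ exactly is NP-hard for general initial states.
3. A finite-size error bound for mean-field theory with an absolute constant, Eq. (20).
4. The pointwise critical scaling of all correlation functions, Eq. (23). It covers all three classes and leads to the answer to the question of Ref. [4] in Eqs. (27) and (29).

The derivation combines the breadth-first walk [7, 8], in the form given by Limic [15], with the classical cyclic-shift argument [16]. It is related to the representation of connected graphs by area-weighted trees [17, 18]. Holding back some randomness to turn a weak limit into a local one is also a known device [19]. To our knowledge, the identity (13) and results 2–4 are new in this generality.

Section II collects the known results that we use. Section III contains the derivations and examples, and Sec. IV concludes.

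## II. REVIEW OF KNOWN RESULTS

### A. Marcus-Lushnikov process

In a volume $V$, each pair of clusters merges at rate $2gl/V$. Put $\tau=t/V$ and $\beta=2\tau$. For the initial condition (2), the result of Ref. [4] is

$$\langle n_g(t)\rangle=\binom Mg e^{(g^2-2gM)\tau}\,\mathbf L_g(\{y_ne^{n^2\tau}\})\,\frac{y_{M-g}}{y_M},\tag{3}$$

where $y_n=\mathbf Y_n(\{k!a_k\})$, and $\mathbf Y_n$ and $\mathbf L_g$ are the complete Bell and logarithmic polynomials.

Now let the initial state consist of $N$ particles with arbitrary positive integer masses $m_1\ge\dots\ge m_N$. Write $M_k=\sum_im_i^k$, $M=M_1$ and $m(S)=\sum_{i\in S}m_i$. The clusters at time $t$ are the components of a graph in which each pair $i,j$ is joined independently with probability $1-e^{-\beta m_im_j}$ [7]. By Möbius inversion over the partitions $\pi$ of a set $S$, the probability that the graph on $S$ is connected is

$$P_S=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,\exp\Big[-\frac\beta2\Big(m(S)^2-\sum_{B\in\pi}m(B)^2\Big)\Big].\tag{4}$$

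### B. Breadth-first walk

Give particle $i$ an independent clock that rings at an exponential time $\xi_i$ of rate $\beta m_i$, and define

$$Z(s)=\sum_im_i\mathbf 1\{\xi_i\le s\}-s.\tag{5}$$

Let $\rho$ be the first particle of $S$ to ring, and put $s_i=\xi_i-\xi_\rho$. Then [15]

$$P_S=\mathbb P\Big(\sum_{i\in S}m_i\mathbf 1\{s_i\le s\}>s\ \text{ for all }0\le s<m(S)\Big).\tag{6}$$

To see this, give each discovered particle $i$ in turn, starting with $\rho$, the next time interval of length $m_i$. An undiscovered particle $j$ rings in that interval with probability $1-e^{-\beta m_im_j}$, and is then declared a neighbor of $i$. This is a breadth-first search of the graph. It reaches all of $S$ exactly on the event in Eq. (6).

### C. Mean-field solution

The mean-field equation, in Flory's form, is

$$\frac{dn_g^{\rm MF}}{d\beta}=\frac12\sum_{l<g}l(g-l)\,n_l^{\rm MF}n_{g-l}^{\rm MF}-Mg\,n_g^{\rm MF}.\tag{7}$$

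It coincides with the Smoluchowski equation up to the gel time $t_c=V/(2M_2)$. The function $u(z)=\sum_ggn_g^{\rm MF}z^g$ satisfies $u=u_0(ze^{\beta(u-M)})$, where $u_0(z)=\sum_im_iz^{m_i}$. Lagrange inversion gives

$$n_g^{\rm MF}=\frac1{\beta g^2}\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,e^{-ig\vartheta}\prod_j\exp\big[\beta gm_j(e^{i\vartheta m_j}-1)\big].\tag{8}$$

### D. Weak limits

Take $\kappa\ge0$, a real $\lambda_\infty$, and $\gamma_1\ge\gamma_2\ge\dots\ge0$ with $\sum\gamma_i^3<\infty$. Define

$$X_\infty(x)=\sqrt\kappa\,\mathcal B(x)-\frac{\kappa x^2}2+\lambda_\infty x+\sum_i\big(\gamma_i\mathbf 1\{\zeta_i\le x\}-\gamma_i^2x\big).\tag{9}$$

Here $\mathcal B$ is a standard Brownian motion and the $\zeta_i$ are exponential with rates $\gamma_i$, all independent.

Consider a sequence of systems with real initial masses $v_i$ and merging rates equal to the products of the masses. Put $\Sigma_k=\sum v_i^k$. We use the following facts only at the end of Sec. III.

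(i) Suppose $\Sigma_2\to0$, $v_i/\Sigma_2\to\gamma_i$ and $\Sigma_3/\Sigma_2^3\to\kappa+\sum\gamma_i^3$, with $\kappa>0$ or $\sum\gamma_i^2=\infty$. Then the ordered masses at time $1/\Sigma_2+\lambda_\infty$ converge in law in $\ell^2$ to the excursion lengths of $X_\infty$ above its running minimum [8, Proposition 7].

(ii) If the initial masses converge in $\ell^2$ and the time converges, the ordered masses converge in law to those of the process started from the limit [7, Proposition 5].

(iii) In both cases the sum of the squared limiting masses has finite mean [20, Theorems 1.1 and 1.2].

## III. PRODUCT KERNEL AND ANY INITIAL STATE

### A. Basic equations

Fix $t>0$ and a set $S$ of mass $g$. In the variables $\xi_\rho$ and $s_i$, the density of the clocks of $S$ is $e^{-\beta g\xi_\rho}\prod_{i\in S}\beta m_ie^{-\beta m_is_i}$. Integrating over $\xi_\rho>0$ in Eq. (6) gives

$$P_S=\frac1{\beta g}\sum_{\rho\in S}\int_{\Omega_\rho}\prod_{i\in S}\beta m_ie^{-\beta m_is_i}\prod_{i\ne\rho}ds_i.\tag{10}$$

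Here $\Omega_\rho$ is the set of nonnegative vectors with $s_\rho=0$ that satisfy the condition in Eq. (6). That condition forces every $s_i<g$.

Now take any configuration $\xi\in[0,g)^S$, with all other clocks ringing after $g$. Then $Z(g)=0$, and we continue $Z$ from $[0,g]$ with period $g$. Let

$$D=-\inf_{0\le s\le g}Z(s).$$

For almost every $\xi$ there is exactly one $\rho$ with $Z(\xi_\rho-)=-D$, because a tie requires two clocks to differ by an integer.

For any $k\in S$, the shifted times $(\xi_i-\xi_k)\bmod g$ generate the walk $Z(\xi_k+s)-Z(\xi_k-)$. This walk is positive on $[0,g)$ if and only if $k=\rho$. Put $s_i=(\xi_i-\xi_\rho)\bmod g$. Up to null sets, the map $\xi\mapsto(\xi_\rho,\rho,s)$ is therefore a volume-preserving bijection from $[0,g)^S$ onto $[0,g)\times\bigsqcup_\rho\Omega_\rho$. Under this map,

$$\sum_im_is_i=\sum_im_i\xi_i-g\xi_\rho+g\sum_{\xi_i<\xi_\rho}m_i=\sum_im_i\xi_i-gD.\tag{11}$$

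Equation (10) becomes

$$P_S=\frac1{\beta g^2}\int_{[0,g)^S}e^{\beta gD}\prod_{i\in S}\beta m_ie^{-\beta m_i\xi_i}\,d\xi_i.$$

The set $S$ is a cluster if, in addition, no edge leaves it. This has probability $e^{-\beta g(M-g)}$, which is also the probability that no clock outside $S$ rings before $g$. Hence

$$\mathbb P(S\text{ is a cluster})=\frac1{\beta g^2}\,\mathbb E\big[e^{\beta gD};\ \{i:\xi_i\le g\}=S\big],\tag{12}$$

where $\mathbb E[H;A]$ means $\mathbb E[H\mathbf 1_A]$. As $S$ runs over the sets of mass $g$, these events partition the event $Z(g)=0$. Summing, we obtain

$$\boxed{\ \langle n_g(t)\rangle=\frac1{\beta g^2}\,\mathbb E\Big[\exp\Big(-\beta g\inf_{0\le s\le g}Z(s)\Big);\ Z(g)=0\Big].\ }\tag{13}$$

The argument can be iterated. Given that $S$ is a cluster, the remaining particles form a graph of the same kind. Given the event in Eq. (12), their clocks restart at $s=g$, by lack of memory.

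Let $C_r(g_1,\dots,g_r)$ be the average number of ordered $r$-tuples of distinct clusters with the given masses. Put $G_j=g_1+\dots+g_j$, $G_0=0$, and $D_j=-\inf_{[G_{j-1},G_j]}Z$. Applying Eq. (12) $r$ times gives

$$C_r=\mathbb E\Big[\prod_{j=1}^r\frac{e^{\beta g_jD_j}}{\beta g_j^2};\ Z(G_1)=\dots=Z(G_r)=0\Big].\tag{14}$$

If $g_1,\dots,g_r$ list all the clusters of a state $Q$, then

$$W(Q,t)=\frac{C_r(g_1,\dots,g_r)}{\prod_gn_g!}.\tag{15}$$

For a random initial state, one first draws the masses from $W(Q,0)$ and includes this draw in $\mathbb E$. Thus **Eqs. (13)–(15) hold for every initial distribution and every $t>0$.** This is our main result. For the class (2), Eq. (13) is another expression for the quantity (3).

### B. Absence of a polynomial-time formula

Equation (3) needs only the exponential and the logarithm of a power series truncated at order $M$, so its cost is polynomial in $M$. We now show that this feature cannot extend to all initial states.

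In numerical three-dimensional matching, one is given three lists of $k$ positive integers, each smaller than $T$, with total sum $kT$. The task is to decide whether they split into triples of sum $T$ with one entry from each list. The problem is NP-complete even when the numbers are written in unary [21, problem SP16].

Add $T$ to the entries of the first list, $4T$ to the second and $-6T$ to the third. The resulting $N=3k$ numbers $d_i$ lie in $(T,2T)$, $(4T,5T)$ and $(-6T,-5T)$. No set of one or two of them has sum zero, and the zero-sum triples are exactly the allowed ones. Set

$$G=1+\Big(\sum_i|d_i|\Big)^2,\qquad m_i=N(G+d_i).$$

The total mass $M=N^2G$ is polynomial in $k$ and $T$.

The quantity $\langle n_M\rangle$ is Eq. (4) for the set of all particles. Consider its terms with

$$\sum_{B\in\pi}\big(G|B|+d(B)\big)^2=9kG^2.$$

Reduction modulo $G$ shows that $G$ divides $\sum_Bd(B)^2$. This sum is smaller than $G$, so every $d(B)$ vanishes. Then every $|B|\ge3$ and $\sum_B|B|^2=9k$, which forces every $|B|=3$. These terms are thus exactly the matchings. Their total coefficient is $(-1)^{k-1}(k-1)!$ times the number of matchings.

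At $e^{-\beta}=1/2$, Eq. (4) is a polynomial in $2^{-N^2}$. Its integer coefficients are bounded in modulus by the number of ordered partitions, which is at most $N^N<2^{N^2-1}$. They can therefore be read off from its value.

Consequently, **unless P = NP, no algorithm evaluates $\langle n_g(t)\rangle$ exactly for all initial states in time polynomial in $M$**, even at the single time $e^{-2t/V}=1/2$. Equation (13) remains useful because, unlike Eq. (4), it has no cancellations and can be estimated.

### C. Two estimates

Choose a mass scale $b>0$, and put $\varepsilon=\beta b$ and $c_i=\varepsilon m_i$. The rescaled clocks $\eta_i=\xi_i/b$ have rates $c_i$. Define

$$\begin{gathered}X(x)=\varepsilon Z(bx)=Y(x)+\lambda x,\qquad Y(x)=\sum_i\big(c_i\mathbf 1\{\eta_i\le x\}-c_i^2x\big),\\ \lambda=\beta b^2(\beta M_2-1),\qquad\sigma=\sum_ic_i^3,\qquad\varphi(\theta)=\sum_ic_i(1-\cos\theta c_i).\end{gathered}\tag{16}$$

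We write $\|H\|_p=(\mathbb E|H|^p)^{1/p}$. The positive constants $C$ and $\delta$ may change from line to line.

*Size of the walk.* Let $\sigma\le K$, so that $c_i\le K^{1/3}$, and fix $L>0$. Write $Y=\mathcal M-U$, where

$$\mathcal M(x)=\sum_ic_i\big(\mathbf 1\{\eta_i\le x\}-c_i\min(x,\eta_i)\big),\qquad U(x)=\sum_ic_i^2(x-\eta_i)_+.$$

The process $\mathcal M$ is a martingale and $U$ is nondecreasing. At $x=L$ both are sums of independent, uniformly bounded terms. Those of $\mathcal M$ are centered, with total variance at most $\sigma L$. Those of $U$ are nonnegative, with total mean at most $\sigma L^2/2$. Hence $\mathbb Ee^{p\mathcal M(L)}$ and $\mathbb Ee^{pU(L)}$ are at most $1+C\sigma$ for each fixed real $p$.

For $p>0$ we get $\mathbb E(e^{pU(L)}-1)^2\le\mathbb Ee^{2pU(L)}-1\le C\sigma$. Doob's inequality for the submartingale $2\sinh(p|\mathcal M|)$ gives

$$\mathbb E\sup_{[0,L]}\big(e^{p|\mathcal M|}-1\big)^2\le8\,\mathbb E\big[\cosh2p\mathcal M(L)-1\big]\le C\sigma.$$

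Since $e^{u+v}-1\le(e^{2u}-1)+(e^{2v}-1)$ for $u,v\ge0$, we conclude that

$$\Big\|\exp\Big(p\sup_{[0,L]}|Y|\Big)-1\Big\|_2\le C(K,L,p)\,\sigma^{1/2}.\tag{17}$$

*Smoothing.* Divide $(0,L]$ into consecutive intervals $I_1,\dots,I_r$, and let $\Delta_j$ be the increment of $X$ on $I_j$. In each $I_j$ choose a subinterval $J_j$ of length $\ell$. We say that $H$ *ignores* these subintervals if it depends only on the labels and times of the rings in $(0,L]\setminus\bigcup_jJ_j$.

Condition on those rings, and call the other particles free. Put

$$p_{k0}=\mathbb P(\eta_k>L)\ge e^{-c_1L},\qquad p_{kj}=\mathbb P(\eta_k\in J_j)\ge\ell c_ke^{-c_1L}.$$

Particle $k$ is free with probability $p_k=\sum_{j=0}^rp_{kj}$, independently of the others. If free, it contributes the factor $f_k=\sum_{j=0}^r(p_{kj}/p_k)e^{i\theta_jc_k}$, with $\theta_0=0$, to the conditional characteristic function of $\Delta=(\Delta_1,\dots,\Delta_r)$. Expanding the square gives

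$$p_k(1-|f_k|^2)\ge2\sum_{j\ge1}p_{k0}\,p_{kj}\,(1-\cos\theta_jc_k).$$

Also $\mathbb E\prod_{k\text{ free}}|f_k|^2=\prod_k[1-p_k(1-|f_k|^2)]$. By the Cauchy-Schwarz inequality, every $H$ that ignores the $J_j$ therefore satisfies

$$\big|\mathbb E[He^{i\theta\cdot\Delta}]\big|\le\|H\|_2\exp\Big[-\ell e^{-2c_1L}\sum_{j=1}^r\varphi(\theta_j)\Big].\tag{18}$$

When the numbers $b|I_j|$ are integers, $\Delta$ lies in $\varepsilon\mathbb Z^r$. For $z$ in this lattice,

$$\varepsilon^{-r}\,\mathbb E[H;\Delta=z]=\int_{[-\pi/\varepsilon,\pi/\varepsilon]^r}\frac{d^r\theta}{(2\pi)^r}\,\mathbb E\big[He^{i\theta\cdot(\Delta-z)}\big].\tag{19}$$

### D. Accuracy of mean-field theory

Equations (8) and (13) differ in two ways. Mean-field theory drops the weight $e^{\beta gD}$, and it lets each clock ring a Poisson number of times instead of at most once. We bound the two errors in turn. Take $b=g$ and $L=r=1$, assume $\sigma=(\beta g)^3M_3\le1$, and define

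$$\chi(\vartheta)=\sum_im_i(1-\cos\vartheta m_i),\qquad\mathcal I_g=\int_{-\pi}^\pi e^{-\beta g\chi(\vartheta)/15}\,d\vartheta.$$

On the event $X(1)=0$ we have $X(x)=Y(x)-xY(1)$. Hence $\beta gD\le2(\omega_1+\omega_2)$, where $\omega_1$ and $\omega_2$ are the oscillations (supremum minus infimum) of $Y$ on the two halves of $[0,1]$. Thus

$$e^{\beta gD}-1\le(e^{4\omega_1}-1)+(e^{4\omega_2}-1).$$

Each term ignores the other half. We apply Eqs. (17)–(19) with $\ell=1/2$ and $c_1\le1$, noting that $e^{-2}/2>1/15$. This gives

$$0\le\beta g^2\langle n_g\rangle-\mathbb P(Z(g)=0)\le C\sigma^{1/2}\mathcal I_g.$$

For the second error, put $w_k=e^{i\vartheta m_k}-1$. The characteristic function of $Z(g)+g$ has the factors $1+(1-e^{-c_k})w_k$, whereas Eq. (8) has $e^{c_kw_k}$. Both have modulus at most $\exp[-e^{-2}c_k(1-\cos\vartheta m_k)]$, and they differ by at most $2c_k^2|w_k|$. Replacing one factor at a time, we bound the difference of the products by

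$$Ce^{-e^{-2}\beta g\chi}\sum_kc_k^2|w_k|\le Ce^{-e^{-2}\beta g\chi}\,\sigma^{1/2}(2\beta g\chi)^{1/2}\le C\sigma^{1/2}e^{-\beta g\chi/15}.$$

Integrating and adding the two errors, we find that **for every initial state, and all $t>0$ and $g$ with $(\beta g)^3M_3\le1$,**

$$\big|\langle n_g(t)\rangle-n_g^{\rm MF}(t)\big|\le C\,\big[(\beta g)^3M_3\big]^{1/2}\,\frac{\mathcal I_g}{\beta g^2},\tag{20}$$

where $C$ is an absolute constant.

### E. The critical window

Consider a sequence of initial states, times and scales $b$, indexed by $N\to\infty$. Assume that

$$b\to\infty,\qquad\varepsilon\to0,\qquad\lambda\to\lambda_\infty,\tag{21a}$$

$$c_i\to\gamma_i\ \text{ for each }i,\qquad\sigma\to\kappa+\sum_i\gamma_i^3<\infty,\tag{21b}$$

$$\varphi(\theta)\ge\delta|\theta|^\nu\ \text{ for }1\le|\theta|\le\pi/\varepsilon,\tag{21c}$$

with fixed $\delta,\nu>0$. Some condition like (21c) is necessary, since a system of dimers, for example, never forms an odd mass. Take integers $g_j$ with $g_j/b\to x_j>0$, for $j=1,\dots,r$.

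*Step 1: weak convergence.* Choose $k_N\to\infty$ so slowly that $\sum_{i\le k_N}|c_i^3-\gamma_i^3|\to0$. The particles with $i>k_N$ then have $\max c_i\to0$ and $\sum c_i^3\to\kappa$. For these particles, the predictable variation $\sum c_i^3\min(x,\eta_i)$ of $\mathcal M$ tends to $\kappa x$, and $U(x)$ tends to $\kappa x^2/2$. Indeed, the means converge and the variances vanish. The martingale central limit theorem yields the first two terms of Eq. (9).

The term of each fixed particle converges. By Eq. (17), the particles $k<i\le k_N$ contribute arbitrarily little when $k$ is large. Hence $X\to X_\infty$ in law in the Skorokhod topology.

The limit has no fixed jump times. Increments, infima and oscillations over intervals with converging endpoints therefore converge jointly in law. By Eq. (17), their exponential moments converge too.

*Step 2: a truncated weight.* Let $L_j=G_j/b$ and $I_j=(L_{j-1},L_j]$. Define

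$$d_j=X(L_{j-1})-\inf_{I_j}X,\qquad F=\exp\sum_j\frac{g_j}b\,d_j,\qquad h_N(z)=\varepsilon^{-r}\,\mathbb E[F;\Delta=z].$$

Equation (14) says that $b^rC_r=h_N(0)\prod_j(b/g_j)^2$.

For $\ell<\min_jx_j/2$, define $F_\ell$ and $h_{N,\ell}$ in the same way, but omit the last piece of length $\ell$ from each infimum. Then $F_\ell$ ignores these pieces. By Step 1, $\mathbb E[F_\ell e^{i\theta\cdot\Delta}]$ converges for each $\theta$. By Eqs. (18) and (21c), it has an integrable bound independent of $N$ on the domain of Eq. (19). Dominated convergence gives a continuous function $h_\ell$ with $\sup_z|h_{N,\ell}(z)-h_\ell(z)|\to0$, the supremum being over the lattice.

*Step 3: removing the truncation.* If $H\ge0$ ignores one half of each $I_j$, Eqs. (18), (19) and (21c) give

$$\varepsilon^{-r}\,\mathbb E[H;\Delta=z]\le C\|H\|_2,\tag{22}$$

with $C$ independent of $z$, $\ell$ and large $N$. We have $0\le F-F_\ell\le Fw$, where $w$ is the sum over $j$ of $g_j/b$ times the oscillation of $X$ on $[L_j-\ell,L_j]$. By the Cauchy-Schwarz inequality,

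$$\big(h_N(z)-h_{N,\ell}(z)\big)^2\le\varepsilon^{-r}\mathbb E[F^2;\Delta=z]\cdot\varepsilon^{-r}\mathbb E[w^2;\Delta=z].$$

Let $\omega_{j1}$ and $\omega_{j2}$ be the oscillations of $X$ on the halves of $I_j$. Then

$$F^2\le\prod_j\big(e^{4g_j\omega_{j1}/b}+e^{4g_j\omega_{j2}/b}\big).$$

Each of the $2^r$ terms of this product ignores one half of each $I_j$. By Eqs. (22) and (17), the first factor is bounded.

The variable $w$ ignores all first halves, so the second factor is at most $C\|w\|_4^2$. By Step 1, $\|w\|_4$ converges to the corresponding norm for $X_\infty$. That norm vanishes as $\ell\to0$, because $X_\infty$ has no fixed jump times. Therefore

$$\lim_{\ell\to0}\limsup_{N\to\infty}\sup_z|h_N(z)-h_{N,\ell}(z)|=0.$$

*Step 4: the limit.* The lattices become dense, so the $h_\ell$ are uniformly Cauchy as $\ell\to0$. They converge to a continuous function $h$, and $\sup_z|h_N-h|\to0$. Sum $\varepsilon^rh_N$ against a continuous function of compact support and use Step 1. This identifies $h$ as the density of the measure $A\mapsto\mathbb E[F;\Delta\in A]$ computed from $X_\infty$.

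We have proved that **under conditions (21), for every $r$,**

$$\boxed{\ b^rC_r(g_1,\dots,g_r)\to R_r(x_1,\dots,x_r)=\mathbb E\prod_{j=1}^r\frac{e^{x_jd_j}}{x_j^2}\,\delta_{\rm D}(\Delta_j).\ }\tag{23}$$

On the right, $d_j$ and $\Delta_j$ refer to $X_\infty$ on consecutive intervals of lengths $x_j$. The Dirac functions $\delta_{\rm D}$ denote evaluation of the continuous density at zero. Since the limit holds along every sequence $g_j/b\to x_j$, it is locally uniform and $R_r$ is continuous. In particular, $b\langle n_g(t)\rangle\to R_1(x)$ when $g/b\to x$.

### F. Examples

From now on we take $b$ equal to

$$g_*=\frac{M_2}{M_3^{1/3}}.\tag{24}$$

At $t_c$ this gives $\lambda=0$, $\sigma=1$ and $c_i=m_i/M_3^{1/3}$. The small factor in Eq. (20) is then $(g/g_*)^{3/2}$. Whenever $M_2/g_*^2\to0$, we parametrize the window by $\beta=1/M_2+\lambda_\infty/g_*^2$, so that $\beta M_2\to1$ and $\lambda\to\lambda_\infty$. To check (21c) we use $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$.

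#### 1. Monodisperse initial conditions

Here $g_*=M^{2/3}$, $\kappa=1$, $\gamma_i=0$ and $\nu=2$. Given $X_\infty(x)=0$, the path is a Brownian bridge plus $s(x-s)/2$. By the Cameron-Martin formula, this shift amounts to the weight $\exp(\int\text{bridge}-x^3/24)$. Vervaat's transformation [16] then gives

$$R_1(x)=\frac{x^{-5/2}}{\sqrt{2\pi}}\,e^{-[(x-\lambda_\infty)^3+\lambda_\infty^3]/6}\;\mathbb Ee^{x^{3/2}\mathcal A},\tag{25}$$

where $\mathcal A$ is the area under a standard Brownian excursion. This is the known intensity [11], which provides a check on Eq. (23). At $\lambda_\infty=0$, its ratio to the mean-field value is $1+x^{3/2}\,\mathbb E\mathcal A+O(x^3)$. The exponent $1/2$ in Eq. (20) therefore cannot be improved.

#### 2. Prescribed numbers of monomers and dimers

Take exactly $N_1$ monomers and $N-N_1$ dimers, a state outside the class (2). Then $\varepsilon$ is of order $N^{-1/3}$. We have $\varphi\ge2\sigma\theta^2/\pi^2$ for $\varepsilon|\theta|\le\pi/2$, and $\varphi\ge\varepsilon N_1$ for $\pi/2\le\varepsilon|\theta|\le\pi$.

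If $N_1\ge N^{1/3+a}$ for some $a>0$, condition (21c) holds with $\nu=\min(2,3a)$. Equation (25) then applies to odd and even $g$ alike. A vanishing fraction of monomers thus suffices to erase, at masses of order $g_*$, the odd-even oscillation observed in Ref. [4].

#### 3. Exponentially and algebraically decaying spectra

Let $\mu$ be a positive integer random variable with $\mathbb P(\mu=1)>0$ and moments $\mu_k$. Take the initial state with exactly $\lfloor N\mathbb P(\mu>y)\rfloor$ particles heavier than $y$, for every $y\ge0$. An algebraic spectrum with exponent $\alpha$ means $\mathbb P(\mu>y)\sim Ay^{1-\alpha}$. The three classes are:

| Class | Initial spectrum | $\nu$ | Order of $g_*$ |
|---|---|---|---|
| I | $\mu_3<\infty$ (e.g., exponential or $\alpha>4$) | $2$ | $N^{2/3}$ |
| II | $3<\alpha<4$ | $\alpha-2$ | $N^{(\alpha-2)/(\alpha-1)}$ |
| III | $2<\alpha<3$ | $\alpha-2$ | $N^{1/(\alpha-1)}$ |

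*Conditions (21).* We have $M_k\sim N\mu_k$ whenever $\mu_k<\infty$. In class I, $m_1=o(N^{1/3})$, so $\kappa=1$ and $\gamma_i=0$.

In classes II and III, $m_i\sim(AN/i)^{1/(1+\nu)}$ for fixed $i$, and $m_i\le C(N/i)^{1/(1+\nu)}$ for all $i$. Dominated convergence gives $M_k\sim(AN)^{k/(1+\nu)}\zeta\big(k/(1+\nu)\big)$ for $k>1+\nu$, where $\zeta$ is the Riemann zeta function. Hence, at $t_c$,

$$\kappa=0,\qquad\gamma_i=i^{-1/(1+\nu)}\,\zeta\big(3/(1+\nu)\big)^{-1/3}.$$

In class III, $M_2/g_*^2$ has a positive limit. The window there consists of all times $t=ut_c$ with fixed $u>0$. For these times $\lambda$ converges and the $\gamma_i$ are multiplied by $u$.

In all classes $\varepsilon$ is of order $N^{-1/(1+\nu)}$, and

$$\sum_{m_i\le y}m_i^3\ge\delta Ny^{2-\nu}\qquad\text{for }1\le y\le\pi/\varepsilon.$$

In class I, and for bounded $y$, the monomers alone give this bound. For larger $y$, up to a small multiple of $N^{1/(1+\nu)}$, it follows by counting the masses in $(y/2,y]$. Monotonicity covers the remaining range. Taking $y=\pi/|\vartheta|$, we get

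$$\chi(\vartheta)\ge\delta N|\vartheta|^\nu\qquad\text{for }\varepsilon\le|\vartheta|\le\pi.\tag{26}$$

Since $\varphi(\theta)=\varepsilon\chi(\varepsilon\theta)$, this proves (21c). Thus **Eq. (23) holds in all three classes.**

*Masses below $g_*$.* Consider classes I and II, in which the gel time stays positive at fixed density $N/V$. Let $t=t_c$, $g\to\infty$ and $g/g_*\to0$. Substitute $\vartheta=\theta g^{-1/\nu}$ in Eq. (8), and put $\psi(v)=v(e^{i\theta v}-1-i\theta v)$. The exponent of the integrand is

$$\frac{g^{1+1/\nu}}{M_2}\int_0^\infty\psi'(v)\,\big\lfloor N\mathbb P(\mu>vg^{1/\nu})\big\rfloor\,dv.$$

Since $|\psi'(v)|\le C\min(v,v^2)$, dominated convergence gives the limit $\Lambda(-i\theta)^\nu$. (In class I, use $vg^{1/2}$ as the integration variable.) The constant is

$$\Lambda=\frac{\mu_3}{2\mu_2}\ \text{ in class I},\qquad\Lambda=\frac{A(1+\nu)\Gamma(-\nu)}{\mu_2}\ \text{ in class II}.$$

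Equation (26) justifies passing to the limit in the $\theta$ integral. It also gives $\mathcal I_g\le Cg^{-1/\nu}$. By Eq. (20), the relative error of mean-field theory is therefore $O((g/g_*)^{3/2})$, and

$$\langle n_g(t_c)\rangle\sim n_g^{\rm MF}(t_c)\sim\frac{\Gamma(1+1/\nu)\sin(\pi/\nu)}{\pi\Lambda^{1/\nu}}\,M_2\,g^{-2-1/\nu},\qquad1\ll g\ll g_*.\tag{27}$$

The mean-field exponents $5/2$ and $(2\alpha-3)/(\alpha-2)$ thus hold in the finite system, with their amplitudes, throughout this range.

*Masses of order $g_*$.* Let $t=t_c$ and $g/g_*\to x$, in any of the three classes. Equations (8), (21b) and (21c) give

$$g_*n_g^{\rm MF}\to R^{\rm MF}(x)=\frac1{x^2}\int\frac{d\theta}{2\pi}\exp\Big(-\frac{x\kappa\theta^2}2+x\sum_k\gamma_k\big(e^{i\theta\gamma_k}-1-i\theta\gamma_k\big)\Big).\tag{28}$$

Because $\kappa+\sum\gamma_k^3=1$, the exponent is $-x\theta^2(1+o(1))/2$ near $\theta=0$. Its real part is at most $-\delta x\min(\theta^2,|\theta|^\nu)$. Hence $R^{\rm MF}(x)\sim x^{-5/2}/\sqrt{2\pi}$ as $x\to\infty$, and $\int^\infty x^2R^{\rm MF}dx$ diverges.

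For the exact system, apply Sec. II D with $v_i=m_i/g_*$. Fact (i) covers classes I and II, and fact (ii) covers class III. By Eq. (23), the number of clusters in any compact range of $x>0$ has bounded moments of every order. Moments therefore pass to the weak limit, and the $R_r$ are its correlation functions. Fact (iii) now gives $\int_0^\infty x^2R_1(x)\,dx<\infty$. Consequently,

$$\liminf_{x\to\infty}\frac{R_1(x)}{R^{\rm MF}(x)}=0.\tag{29}$$

Mean-field theory is thus wrong by arbitrarily large factors at masses of order $g_*$, in all three classes. The correct spectrum there is given by Eq. (23).

## IV. CONCLUDING REMARKS

Equation (13) removes the restriction (2) from the exact theory of product-kernel coagulation. It also locates the two approximations made by mean-field theory. For the spectra of classes I and II, both are harmless at the critical point when $g\ll M_2/M_3^{1/3}$. At that scale, and in all three classes, the mean-field spectrum must be replaced by Eq. (23).

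The asymptotic results concern prescribed initial states. For random ones they apply conditionally on the masses, whenever the hypotheses hold, and we have not carried out the further average. We have also not treated masses $g\ll g_*$ in class III, or the shape of the gel peak far above $t_c$. Equation (13) is exact in those regimes too and is a natural starting point for them. Other kernels would need a different argument, because the graph representation relies on bilinearity.
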